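\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bh}[1]{\mathcal{B}(\mathcal{#1})}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[$C^*$-Envelope and Shifted Representations]{$C^*$-Envelope and Shifted Representations of Semigroup Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We give a short proof of a theorem of Boyu Li: for an action of an abelian semigroup on a unital $C^*$-algebra, the $C^*$-envelope of the isometric semicrossed product is the semigroup crossed product. The proof rests on the observation that composing a representation with one of the endomorphisms yields a dilation of it, acting on a subspace of the original Hilbert space. No unitary dilation, direct limit, or group crossed product is needed, and the endomorphisms may be arbitrary.
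\end{abstract}

\maketitle

\section{Introduction}

An action $\alpha$ of a semigroup $P$ on a unital $C^*$-algebra $\cA$ can be represented on a Hilbert space by a representation $\pi$ of $\cA$ and a semigroup of isometries $V(p)$. One may ask that the isometries implement the action,
\begin{equation}\label{eq.cov}
V(p)\pi(a)V(p)^*=\pi(\alpha_p(a)),
\end{equation}
or only that they intertwine it,
\begin{equation}\label{eq.right}
V(p)\pi(a)=\pi(\alpha_p(a))V(p).
\end{equation}
The first relation defines the semigroup crossed product $\cA\rtimes_\alpha^* P$ studied in \cite{Stacey1993, Murphy1996, Laca2000}. The second defines a non-self-adjoint algebra $\cA\rtimes_\alpha^{iso}P$, a relative of the semicrossed product of Peters \cite{Peters1984}.

Generalizing work of Wiart on rings of algebraic integers \cite{Wiart2016}, Li \cite[Theorem 5.1]{Li2020} proved that the first algebra is the $C^*$-envelope of the second. He assumes that $P$ is abelian and cancellative, that each $\alpha_p$ is injective with hereditary range, and that the projections $\alpha_p(1)$ commute. The hard part of his proof is to find a non-trivial dilation of any pair that satisfies \eqref{eq.right} but not \eqref{eq.cov}. He adjoins a defect space, writes the dilation as operator matrices, and checks the relations entry by entry using left inverses of the endomorphisms.

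A second route goes through group crossed products. Kakariadis \cite{Kakariadis2016} treated a single unital endomorphism by means of a unitary dilation, a direct limit of $C^*$-algebras, and the gauge action. For possibly non-unital actions of Ore semigroups, Davidson, Fuller, and Kakariadis \cite{DFK2017} (see also \cite[Theorem 4.12]{DFK2018}) showed that the $C^*$-envelope is a full corner of the crossed product of the automorphic dilation of the system. Laca \cite[Section 2]{Laca2000} had identified this corner with $\cA\rtimes_\alpha^* P$. Together, these two results already give Li's theorem without the conditions on the ranges and the projections. They do so by constructing an enveloping group, a larger $C^*$-algebra, and a larger Hilbert space, and then cutting back down to a corner.

The purpose of this paper is to give a proof that needs neither the matrices nor these constructions. The idea is visible for a single isometry $S$ on $\cH$. Since $S$ is unitarily equivalent to its restriction to $S\cH$, it is a dilation of itself, and this dilation is trivial only when $S$ is unitary. In the same way, \eqref{eq.right} says that $V(q)$ embeds the pair $(\pi,V)$ into the shifted pair $(\pi\circ\alpha_q,V)$, which acts on $\pi(\alpha_q(1))\cH$. This dilation is trivial only when $V(q)$ maps onto $\pi(\alpha_q(1))\cH$, and that is \eqref{eq.cov}.

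The strategy of identifying the maximal representations and then applying the theorem of Dritschel and McCullough \cite{DM2005} is the one used by Li. The representations $\pi\circ\alpha_q$ are familiar from \cite{Peters1984}, and Davidson and Katsoulis \cite{DK2011} treat the covariance relation as an intertwining relation in order to apply commutant lifting. Our contribution is to test maximality against the shifted pair itself.

Sections \ref{sec.rep} and \ref{sec.diln} contain the definitions and the easy implication, that covariant representations are maximal (Proposition \ref{prop.maximal}). In Section \ref{sec.main}, we prove the converse (Proposition \ref{prop.converse}) and deduce the main result (Theorem \ref{thm.envelope}). The material after that is not needed for the proof. We show that the existence theorem of Dritschel and McCullough can be replaced by a short explicit argument (Proposition \ref{prop.explicit}), and in Section \ref{sec.misc}, we recover Li's matrices and discuss the role of commutativity.

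\section{Semigroup Dynamical Systems and Their Representations}\label{sec.rep}

\begin{definition} In this paper, a \emph{semigroup dynamical system} $(\cA,P,\alpha)$ consists of
\begin{enumerate}
\item a unital $C^*$-algebra $\cA$;
\item an abelian semigroup $P$ with identity $e$;
\item $\ast$-endomorphisms $\alpha_p$ of $\cA$ with $\alpha_e=id$ and $\alpha_p\alpha_q=\alpha_{pq}$.
\end{enumerate}
\end{definition}

\textbf{No other hypothesis is imposed on the system.} In particular, the projections $\alpha_p(1)$ may differ from $1$.

\begin{definition} Let $\pi:\cA\to\bh{H}$ be a unital $\ast$-homomorphism, and let $V(p)$, $p\in P$, be isometries on $\cH$ with $V(e)=I$ and $V(p)V(q)=V(pq)$. The pair $(\pi,V)$ is called
\begin{enumerate}
\item a \emph{covariant representation} if \eqref{eq.cov} holds for all $a$ and $p$;
\item a \emph{right covariant representation} if \eqref{eq.right} holds for all $a$ and $p$.
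\end{enumerate}
\end{definition}

These are the terms of \cite{Li2020}, with the adjective ``isometric'' left understood. For $q\in P$, we write
\[\cH_q=\pi(\alpha_q(1))\cH.\]
Since $V(q)$ is an isometry, \eqref{eq.cov} implies \eqref{eq.right}. In turn, \eqref{eq.right} gives
\[V(q)\cH\subset\cH_q \quad\mbox{and}\quad V(q)\pi(a)V(q)^*=\pi(\alpha_q(a))V(q)V(q)^*.\]
Hence the covariant representations are exactly the right covariant ones with
\begin{equation}\label{eq.onto}
V(q)\cH=\cH_q \quad\mbox{for all } q\in P.
\end{equation}

The crossed product $\cA\rtimes_\alpha^*P$ is the $C^*$-algebra generated by a universal covariant representation. To define the other algebra, let $c_{00}(P,\cA)$ be the space of finite sums $\sum a_p\otimes\delta_p$, with product $(a\otimes\delta_p)(b\otimes\delta_q)=a\alpha_p(b)\otimes\delta_{pq}$. Each right covariant representation gives a homomorphism
\[\Phi_{\pi,V}\Big(\sum a_p\otimes\delta_p\Big)=\sum\pi(a_p)V(p).\]
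For $x\in\cM_n(c_{00}(P,\cA))$, let $\|x\|$ be the supremum of $\|\Phi_{\pi,V}^{(n)}(x)\|$ over all such representations. Dividing by the elements of seminorm zero and completing, we obtain $\cA\rtimes_\alpha^{iso}P$. Its unit is the class of $1\otimes\delta_e$. If there is no right covariant representation on a non-zero space, then both algebras are zero, and we disregard this case.

By definition, each $\Phi_{\pi,V}$ extends to a unital completely contractive homomorphism of $\cA\rtimes_\alpha^{iso}P$. A sufficiently large direct sum gives a right covariant representation $(\pi^u,V^u)$ for which $\Phi_{\pi^u,V^u}$ is completely isometric.

\section{Maximal Representations and $C^*$-envelope}\label{sec.diln}

Let $\cS$ be a unital operator algebra. A $C^*$-cover $(C,j)$ consists of a $C^*$-algebra $C$ and a completely isometric homomorphism $j:\cS\to C$ whose range generates $C$. A cover $(E,i)$ is the \emph{$C^*$-envelope} if every cover $(C,j)$ admits a $\ast$-homomorphism $\sigma:C\to E$ with $\sigma\circ j=i$.

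By a representation of $\cS$, we mean a unital completely contractive homomorphism $\phi:\cS\to\bh{H}$. A \emph{dilation} of $\phi$ is a representation $\psi$ on a space $\cK$ containing an isometric copy of $\cH$, such that $\phi(x)=P_\cH\psi(x)|_\cH$ for all $x\in\cS$. We say that $\phi$ is \emph{maximal} if $\cH$ reduces each of its dilations. We use the standard description of the $C^*$-envelope.

\begin{theorem}[Dritschel and McCullough \cite{DM2005}]\label{thm.DM} Let $\cS$ be a unital operator algebra.
\begin{enumerate}
\item $\cS$ has a completely isometric maximal representation.
\item For every such representation $\phi$, the cover $(C^*(\phi(\cS)),\phi)$ is the $C^*$-envelope of $\cS$.
\end{enumerate}
\end{theorem}

The next statement is \cite[Proposition 4.1]{Li2020}. We prove it by the usual argument that a unitary has only trivial contractive dilations.

\begin{proposition}\label{prop.maximal} If $(\pi,V)$ is covariant, then $\Phi_{\pi,V}$ is maximal.
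\end{proposition}

\begin{proof} Let $\psi$ be a dilation on $\cK\supset\cH$. Then $\rho(a)=\psi(a\otimes\delta_e)$ is a unital contractive homomorphism of $\cA$, hence a $\ast$-homomorphism. Each $W(p)=\psi(1\otimes\delta_p)$ is a contraction, and $W(p)=W(p)\rho(1)=\rho(\alpha_p(1))W(p)$.

If $T$ is a contraction on $\cK$ and $h\in\cH$ satisfies $\|P_\cH Th\|=\|h\|$, then $Th\in\cH$. Therefore $\cH$ is invariant for $W(p)$ and for $\rho(u)$ when $u$ is unitary, and thus for all of $\rho(\cA)$. By \eqref{eq.onto}, $V(p)^*$ is isometric on $\cH_p$, so the same observation gives
\[W(p)^*\cH=W(p)^*\rho(\alpha_p(1))\cH=W(p)^*\cH_p\subset\cH.\]
Hence $\cH$ reduces $\psi$.
\end{proof}

\section{Main Result}\label{sec.main}

We now prove Li's theorem, for arbitrary systems over abelian semigroups.

\begin{theorem}\label{thm.envelope} For every semigroup dynamical system $(\cA,P,\alpha)$, the canonical map $\cA\rtimes_\alpha^{iso}P\to\cA\rtimes_\alpha^*P$ is completely isometric, and it makes $\cA\rtimes_\alpha^*P$ the $C^*$-envelope of $\cA\rtimes_\alpha^{iso}P$.
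\end{theorem}

We need the converse of Proposition \ref{prop.maximal}. It comes from the following dilation, which we call the \emph{shift} of $(\pi,V)$ by $q$.

\begin{lemma}\label{lm.shift} Let $(\pi,V)$ be right covariant and $q\in P$. Then
\[\pi_q(a)=\pi(\alpha_q(a))\big|_{\cH_q},\qquad V_q(p)=V(p)\big|_{\cH_q}\]
define a right covariant representation on $\cH_q$, and the isometry $V(q):\cH\to\cH_q$ intertwines $(\pi,V)$ with $(\pi_q,V_q)$.
\end{lemma}

\begin{proof} The operators $\pi(\alpha_q(a))$ have range in $\cH_q$, and $\pi_q$ is a unital $\ast$-homomorphism. Since $\alpha_p$ and $\alpha_q$ commute, \eqref{eq.right} gives
\[V(p)\pi(\alpha_q(a))=\pi(\alpha_q(\alpha_p(a)))V(p).\]
For $a=1$, this shows that $V(p)\cH_q\subset\cH_q$. For general $a$, it is the right covariance of $(\pi_q,V_q)$. The intertwining relations are $V(q)\pi(a)=\pi(\alpha_q(a))V(q)$ and $V(q)V(p)=V(p)V(q)$, and both hold by assumption.
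\end{proof}

\begin{proposition}\label{prop.converse} If $(\pi,V)$ is right covariant and $\Phi_{\pi,V}$ is maximal, then $(\pi,V)$ is covariant.
\end{proposition}

\begin{proof} Fix $q\in P$. By Lemma \ref{lm.shift}, $\Phi_{\pi_q,V_q}$ is a dilation of $\Phi_{\pi,V}$, in which the copy of $\cH$ is $V(q)\cH$. By maximality, $\cL=\cH_q\ominus V(q)\cH$ is invariant for $V_q(q)$. Hence
\[V(q)\cL\subset\cL\cap V(q)\cH=\{0\}.\]
As $V(q)$ is an isometry, $\cL=\{0\}$, which is \eqref{eq.onto}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.envelope}] By Theorem \ref{thm.DM}, $\cA\rtimes_\alpha^{iso}P$ has a completely isometric maximal representation $\phi$, and $\phi=\sigma\circ\Phi_{\pi^u,V^u}$ for a unital $\ast$-homomorphism $\sigma$ on the cover generated by $(\pi^u,V^u)$. Thus $\phi=\Phi_{\pi,V}$ for the right covariant pair $(\pi,V)=(\sigma\circ\pi^u,\sigma\circ V^u)$. This pair is covariant by Proposition \ref{prop.converse}.

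Represent $\cA\rtimes_\alpha^*P$ faithfully and unitally, and let $(\rho,W)$ be its generating covariant pair, so that $\Phi_{\rho,W}$ is the canonical map. By universality, $\phi=\tau\circ\Phi_{\rho,W}$ for a $\ast$-homomorphism $\tau$. Since $\phi$ is completely isometric, so is the complete contraction $\Phi_{\rho,W}$. It is also maximal by Proposition \ref{prop.maximal}, and its range generates $\cA\rtimes_\alpha^*P$. Theorem \ref{thm.DM}(2) finishes the proof.
\end{proof}

The only deep general fact used above is part (1) of Theorem \ref{thm.DM}. It is a convenience, because the shifts themselves fit together into a covariant dilation. The following is a form of the direct limit used for unitary dilations in \cite{Stacey1993, Laca2000}. Li obtains the same conclusion for countable $P$, under his hypotheses, by iterating \cite[Proposition 5.10]{Li2020}.

\begin{proposition}\label{prop.explicit} Every right covariant representation $(\pi,V)$ is the restriction of a covariant representation to an invariant subspace.
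\end{proposition}

\begin{proof} Direct $P$ by divisibility. By Lemma \ref{lm.shift} applied to $(\pi_q,V_q)$, the isometry $V(r):\cH_q\to\cH_{qr}$ intertwines the shifts by $q$ and by $qr$. It depends only on $q$ and $qr$, since $V(r)=V(q)^*V(qr)$. Let $\cK$ be the Hilbert space direct limit, with isometries $J_q:\cH_q\to\cK$ satisfying $J_q=J_{qr}V(r)|_{\cH_q}$. The shifts induce a right covariant representation $(\rho,W)$ on $\cK$ by
\[\rho(a)J_q=J_q\pi_q(a),\qquad W(p)J_q=J_qV_q(p),\]
and $J_e$ embeds $(\pi,V)$ in it. For $h\in\cH_q$ and $p\in P$, the vector $k=\pi(\alpha_{qp}(1))h$ lies in $\cH_{qp}\subset\cH_q$, and
\[\rho(\alpha_p(1))J_qh=J_qk=J_{qp}V(p)k=W(p)J_{qp}k.\]
The vectors $J_qh$ are dense and $W(p)\cK$ is closed, so $(\rho,W)$ satisfies \eqref{eq.onto}.
\end{proof}

\begin{remark} Proposition \ref{prop.explicit} shows directly that the canonical map is completely isometric, which was our only use of Theorem \ref{thm.DM}(1). Part (2) follows from Arveson's dilation theorem \cite{Arveson1969}. Indeed, given a cover $(C,j)$, that theorem provides a unital $\ast$-representation $\sigma$ of $C$ such that $\sigma\circ j$ dilates $\phi$. If $\phi$ is maximal, then $\cH$ reduces $\sigma(C)$, and $c\mapsto\sigma(c)|_\cH$ is the required $\ast$-homomorphism.
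\end{remark}

\section{Additional Remarks and Examples}\label{sec.misc}

\subsection{The Dilation of Wiart and Li}

Let $(\pi,V)$ be right covariant, and let $T$ be the inclusion of $\cL=\cH_q\ominus V(q)\cH$ into $\cH$. Then $U=\begin{bmatrix}V(q)&T\end{bmatrix}$ is a unitary from $\cH\oplus\cL$ onto $\cH_q$. The intertwining relations and $T^*V(q)=0$ give
\begin{align*}
U^*\pi_q(a)U&=\begin{bmatrix}\pi(a)&0\\0&T^*\pi(\alpha_q(a))T\end{bmatrix},\\
U^*V_q(p)U&=\begin{bmatrix}V(p)&V(q)^*V(p)T\\0&T^*V(p)T\end{bmatrix}.
\end{align*}
These are the matrices of \cite[Proposition 5.4]{Li2020}, where the technique is attributed to \cite{Wiart2016}. That dilation is therefore the shift by $q$ in other coordinates. This explains why the matrices satisfy the required relations, and why the hypotheses used to verify them can be dropped.

\subsection{Non-abelian Semigroups}

Commutativity entered the proof of Theorem \ref{thm.envelope} only through Lemma \ref{lm.shift}. That lemma does not apply to general Ore semigroups, for which we refer to \cite{DFK2017}. Some restriction on $P$ is necessary. Take a cancellative semigroup $P$ with identity that embeds in no group \cite{Malcev1937}, acting trivially on $\mathbb{C}$. The left regular representation on $\ell^2(P)$ is right covariant, so the elements $1\otimes\delta_p$ are distinct in $\mathbb{C}\rtimes^{iso}_{id}P$. Their images in $\mathbb{C}\rtimes^*_{id}P$ are unitaries, and so define a homomorphism from $P$ to a group. Two of the images must then coincide, and the canonical map is not injective.

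\end{document}
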